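\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Coulomb particles and a hard wall]{Propagation of chaos for planar Coulomb particles\\ condensing on a hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

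\begin{abstract}
We prove the mean-field limit, with an algebraic rate, for repulsive Coulomb particles confined to a smooth bounded planar domain by an impenetrable wall. There is no noise and no cut-off. Mass accumulates on the wall and slides along it, so the limit is a singular measure carried by a discontinuous velocity field. Convergence holds as long as the limiting bulk--surface system has a classical solution whose bulk velocity points into the wall. We also construct such solutions locally in time.
\end{abstract}
\maketitle

\section{Introduction}
Charges released inside a conductor repel each other, drift to its surface, and then redistribute along it. The same picture arises for vortices or dislocations held back by an obstacle, and for a swarm in an enclosure. The simplest model is a first-order particle system in which the wall removes the outward part of the velocity.

Let $D\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$, outward normal $n$ and unit tangent $\tau$. Set
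\[
g(x)=-\frac1{2\pi}\log|x|,\qquad K(x)=-\nabla g(x)=\frac{x}{2\pi|x|^2},
\]
and let $b(t,x)$ be a smooth external field, possibly zero. We consider $N$ particles in $\overline D$ obeying
\begin{equation}\label{particle}
\dot x_i=F_i-\mathbf 1_\Gamma(x_i)\,(F_i\cdot n)_+\,n,\qquad
F_i=b(t,x_i)+\frac1N\sum_{j\ne i}K(x_i-x_j).
\end{equation}
The empirical measure $\mu^N_t=\frac1N\sum_i\delta_{x_i(t)}$ is expected to approach a measure $\mu_t=\rho_t\dd x|_D+\sigma_t\dd s|_\Gamma$ such that
\begin{equation}\label{PDE}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\qquad u=b+K*\mu, &\text{in }D,\\[2pt]
\partial_t\sigma+\partial_\tau(\sigma\,u\cdot\tau)=\rho\,u\cdot n, &\text{on }\Gamma.
\end{cases}
\end{equation}
On $\Gamma$, the symbols $\rho$ and $u$ denote traces from inside. The goal of this paper is to prove this limit.

In the whole space, mean-field limits for singular first-order systems are well developed. Forces weaker than the Coulomb force were treated with the $\infty$-Wasserstein distance in \cite{Hauray,CCH}. The modulated energy method of Duerinckx \cite{Duerinckx} and Serfaty \cite{Serfaty} reaches Coulomb and Riesz forces when the limiting velocity is Lipschitz. For limits with merely bounded density see \cite{Rosenzweig,JQWZ}, and for a recent approach by multiscale mollification see \cite{NS}.

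Less is known in the presence of a wall. Wu and Slep\v cev \cite{WS} and Carrillo, Slep\v cev and Wu \cite{CSW} developed the theory for semiconvex potentials, including stability and particle approximation. Their hypotheses exclude $g$. Fetecau and Kovacic \cite{FK} studied the model with Newtonian repulsion and found equilibria with mass on the boundary. Boundary concentration also occurs in the vortex model of Ambrosio and Serfaty \cite{AS}, where the potential satisfies a Dirichlet condition. Kimura, van Meurs and Yang \cite{KMY} analysed particle systems with an impenetrable boundary at fixed $N$, and left the many-particle limit for future work. To our knowledge, it has not been proved before for a Coulomb force with mass flowing onto the wall.

The difficulty is that the velocity of $\mu$ jumps from $u$ to $(u\cdot\tau)\tau$ at the wall. The modulated energy is essentially the square of the $L^2$-norm of the error field $w=K*(\mu^N-\mu)$. Because of the jump, its derivative formally contains
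\[
\frac12\int_\Gamma u\cdot n\,\big(|w\cdot\tau|^2-|w\cdot n|^2\big)\dd s,
\]
which the energy does not control. Our main idea is to add a penalty on the bulk density error, weighted by the distance to the wall. The penalty is quadratic for small errors, and its decay along the flow into the wall absorbs the boundary term. It is linear for large errors, where it equals the work needed to hold the excess mass away from the wall. Since $\mu^N$ has no density, we evaluate the penalty at all dyadic scales and close the resulting hierarchy with a logarithmic loss.

Besides the modulated energy, the proof uses three classical devices: the symmetrization of Delort and Schochet \cite{Delort,Schochet}, commutators in the manner of DiPerna and Lions \cite{DL}, and a log-Lipschitz bound in the manner of Yudovich \cite{Yudovich}.

Section \ref{sec:main} states the results and Section \ref{sec:prelim} proves the estimates needed at a fixed time. Section \ref{sec:wp} constructs solutions of \eqref{PDE}. Section \ref{sec:chaos} proves stability and propagation of chaos.

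\section{Settings and main results}\label{sec:main}
A solution of \eqref{particle} is a family of absolutely continuous, non-colliding curves in $\overline D$ satisfying \eqref{particle} for almost every $t$. We write $v^N(x_i)=\dot x_i$. Since $(F_i-\dot x_i)\cdot\dot x_i=0$,
\begin{equation}\label{energy}
\frac{{\rm d}}{{\rm d}t}\,\frac1{2N^2}\sum_{i\neq j}g(x_i-x_j)=\int\big(b\cdot v^N-|v^N|^2\big)\dd\mu^N\le\frac14\|b\|_\infty^2 .
\end{equation}
This rules out collisions. The existence theory for regular forces \cite{CSW,KMY} therefore gives a global solution from any $N$ distinct points. Our results hold for every solution.

\begin{definition}\label{def:sol}\textbf{(Classical solutions)}
A classical solution on $[0,T]$ is a pair $0\le\rho\in C^1([0,T]\times\overline D)$, $0\le\sigma\in C^1([0,T]\times\Gamma)$ of total mass one which satisfies \eqref{PDE}, with $u\in C^2([0,T]\times\overline D)$ and
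\begin{equation}\label{outward}
u\cdot n>0\qquad\text{on }[0,T]\times\Gamma .
\end{equation}
\end{definition}

Under \eqref{outward} the bulk equation needs no boundary data. No lower bound on $\rho$ or $\sigma$ is required, and $D$ need not be convex.

\begin{thm}\label{thm:exist}\textbf{(Existence)}
Let $\rho_0\in C^\infty(\overline D)$ and $\sigma_0\in C^\infty(\Gamma)$ be nonnegative, of total mass one, with $u\cdot n>0$ on $\Gamma$ at $t=0$. Then for some $T>0$ there is a unique classical solution on $[0,T]$ with these data.
\end{thm}

\begin{rmk}
Suppose that $D$ is convex, $b=0$ and $\sigma_0=0$. Since $(x-y)\cdot n(x)>0$ for $x\in\Gamma$ and $y\in D$, the theorem applies to every smooth probability density $\rho_0$. If $\rho_0\not\equiv0$ on $\Gamma$, the wall carries positive mass for all $t\in(0,T]$. Classical solutions can be global. On the unit disc one example is
\[
\rho=\frac1{\pi+t},\qquad \sigma=\frac{t}{2\pi(\pi+t)},\qquad u=\frac{x}{2(\pi+t)}.
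\]
\end{rmk}

Given a classical solution, we put $\nu=\mu^N-\mu$ and define the modulated energy
\begin{equation}\label{modulated}
\cE(t)=\frac12\iint_{x\ne y}g(x-y)\dd\nu_t(x)\dd\nu_t(y)+C_0N^{-1/2}.
\end{equation}
The constant $C_0$ is fixed in Lemma \ref{lem:energy} so that $\cE\ge N^{-1/2}$. We denote the $1$-Wasserstein distance by $W_1$.

\begin{thm}\label{thm:stab}\textbf{(Stability)}
Let $\mu$ be a classical solution on $[0,T]$. There are $C>0$ and $\alpha\in(0,1)$, depending only on $D,b,T$ and $\mu$, such that every solution of \eqref{particle} with $\cE(0)\le1$ satisfies
\[
\sup_{t\in[0,T]}\Big(\cE(t)+W_1(\mu_t^N,\mu_t)^2\Big)\le C\,\cE(0)^\alpha .
\]
\end{thm}

\begin{thm}\label{thm:chaos}\textbf{(Propagation of chaos)}
Let $\mu$ be a classical solution on $[0,T]$, and let $x_1(0),\dots,x_N(0)$ be i.i.d. with law $\mu_0$. Then
\[
\mathbb E\Big[\sup_{t\in[0,T]}W_1(\mu^N_t,\mu_t)\Big]\le CN^{-\alpha/4}.
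\]
\end{thm}

\begin{rmk}
There is no smallness condition on $T$, and we have not optimized $\alpha$. We make no claim after \eqref{outward} or the regularity of $\mu$ is lost. The proof uses that $|x||K(x)|$ is bounded, and it does not cover the Coulomb force in dimension three or higher.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}
In this section we fix a classical solution, a time $t\in[0,T]$, and $N$ distinct points in $\overline D$. We write $A\les B$ for $A\le CB$. Constants $C,c>0$ depend only on $D,b,T$ and $\mu$.

Fix a smooth, radial, nonincreasing $\gamma$ with $\gamma=1$ on $B(0,\frac12)$ and support in $B(0,1)$. Put $K^{<r}=K\gamma(\cdot/r)$. Then $K-K^{<r}=K*\vartheta_r$, where $\vartheta_r=\dv(K-K^{<r})$ is a smooth radial probability density supported in $B(0,r)$. Let $w=K*\nu$. For a Lipschitz vector field $\xi$ define
\[
\cB_\xi(\nu_1,\nu_2)=\frac12\iint_{y\ne z}(\xi(y)-\xi(z))\cdot K(y-z)\dd\nu_1(y)\dd\nu_2(z).
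\]
Its kernel is bounded by $\Lip(\xi)$. The same form with $K^{<r}$ in place of $K$ is denoted by $\cB^{<r}_\xi$.

The first lemma adapts the basic estimates of \cite{Serfaty} to a measure with a surface part.

\begin{lem}\label{lem:energy}
If $C_0$ is large enough, then $\cE\ge N^{-1/2}$ and the following hold.

\noindent(a) The field $w^\natural=\vartheta_{1/N}*w$ satisfies $\|w^\natural\|_{L^2(\R^2)}^2\les\cE$ and $\|w-w^\natural\|_{L^1(\R^2)}\les1/N$.

\noindent(b) $|\cB_\xi(\nu,\nu)|\les\Lip(\xi)\,\cE$ for compactly supported Lipschitz $\xi$.

\noindent(c) $W_1(\mu^N,\mu)^2+\|\cM\|_{L^2(D)}^2\les\cE$, where $\cM(x)=\sup_{r\ge N^{-1/4}}r^{-2}\int_{B(x,r)}|w|$.
\end{lem}

\begin{proof}
Let $g_r=g*\vartheta_r*\vartheta_r$. The function $g-g_r=(g-g_1)(\cdot/r)$ is nonnegative and vanishes for $|x|\ge2r$. It is at most $C\log(4r/|x|)$ for $|x|\le2r$, and at least $1$ for $|x|\le cr$. Since $\mu(B(x,s))\les s$ for all $x$ and $s$, we have $(g-g_r)*\mu\les r$. Since $\nu$ has mass zero, $\|\vartheta_r*w\|_{L^2}^2=\iint g_r\dd\nu\dd\nu$. Hence
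\[
\|\vartheta_r*w\|_{L^2}^2+\iint_{x\ne y}(g-g_r)\dd\mu^N\dd\mu^N\le\iint_{x\ne y}g\dd\nu\dd\nu+C\Big(r+\frac{1+|\log r|}{N}\Big).
\]
The choice $r=1/N$ gives the lower bound on $\cE$ and the first part of (a). The second part follows from $\|K^{<r}\|_{L^1}\les r$. The choice $r=N^{-1/2}/c$ gives
\begin{equation}\label{pairs}
|\nu|\otimes|\nu|\big(\{|x-y|\le N^{-1/2}\}\big)\les\cE .
\end{equation}

For $\nu^\natural=\vartheta_{1/N}*\nu=\dv w^\natural$, integration by parts gives
\[
\cB_\xi(\nu^\natural,\nu^\natural)=-\int\nabla\xi:\big(w^\natural\otimes w^\natural-\tfrac12|w^\natural|^2I\big).
\]
Mollifying both variables changes the kernel of $\cB_\xi$ by at most $C\Lip(\xi)\min\{1,(N|y-z|)^{-1}\}$. So (b) follows from (a) and \eqref{pairs}. Part (c) follows from (a), the identity $\int\varphi\dd\nu=-\int\nabla\varphi\cdot w$, and the Hardy--Littlewood maximal theorem.
\end{proof}

Next we measure $\nu$ locally. For a dyadic square $Q$ of side $r$, let $\lambda Q$ be its concentric dilate and $d_Q=\dist(Q,\Gamma)$. If $9Q\subset D$, set
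\[
a_Q=\sup\Big\{r^{-2}\Big|\int\varphi\dd\nu\Big|:\ \operatorname{supp}\varphi\subset9Q,\ \Lip(\varphi)\le1/r\Big\},\qquad \bar a_Q=\min\{a_Q,1\}.
\]
We call $Q$ \emph{light} if $a_Q\le1$ and \emph{heavy} otherwise. Since $\mu^N\ge0$ and $\rho$ is bounded,
\begin{equation}\label{mass}
|Q|\,a_Q\les|\nu|(9Q),\qquad |\nu|(7Q)\les|Q|\,(1+a_Q).
\end{equation}
At each scale we fix a smooth partition of unity $(\eta_Q)$ with $\operatorname{supp}\eta_Q\subset2Q$ and $|\nabla\eta_Q|\les1/r$.

Throughout, $\Eps=2^{-k}$ with $k\ge1$. Let $\cD_k$ be the set of dyadic squares in $D$ of side $\Eps$ with $d_Q\ge40\Eps$, and let $\cA_k$ be the subset with $d_Q\ge100\Eps$. Define
\[
H_k^0=\sum_{Q\in\cD_k}|Q|\,\bar a_Q^2,\qquad H^1_k=\sum_{Q\in\cD_k}|Q|\,d_Q\,\bar a_Qa_Q .
\]
We use the kernels $\chi(y)=\frac4\pi(1-|y|^2)_+^3$ and $\chi^\flat(y)=(1-|y|^2)_+^2$, so that $\int\chi=1$ and $\nabla\chi(y)=-\frac{24}\pi\chi^\flat(y)y$. With $\chi_\Eps=\Eps^{-2}\chi(\cdot/\Eps)$, and likewise for $\chi^\flat$, put
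\[
f=f_k=\chi_\Eps*\nu,\qquad m=\chi_\Eps*\mu^N,\qquad m^\flat=\chi^\flat_\Eps*\mu^N .
\]
On $Q\in\cD_k$ we have
\begin{equation}\label{fbounds}
|f|+\Eps|\nabla f|\les a_Q,\qquad \Eps|\nabla f|\les1+m^\flat .
\end{equation}
A cluster near the edge of $B(x,\Eps)$ can make $m^\flat(x)$ large while $m(x)$ is small. The next lemma controls this on average.

\begin{lem}\label{lem:edge}
If $\psi\ge0$ is bounded and nonincreasing on $[0,\infty)$, and $Q$ has side $\Eps$, then
\[
\int_Q\psi(m)\,m^\flat\dd x\les\Eps^2\int_0^{2\Eps^{-2}}\psi(s)\dd s .
\]
\end{lem}

\begin{proof}
Split $\mu^N|_{3Q}$ into boundedly many pieces, each carried by a disc $B(y_i,\Eps/8)$. Let $m_i,m_i^\flat$ be their convolutions. Then $\psi(m)\le\psi(m_i)$ and $m_i\le2\Eps^{-2}$, so it suffices to treat one piece. On $B(y_i,\Eps/2)$ we have $m_i^\flat\les m_i$, and $\psi(m_i)m_i\le\int_0^{m_i}\psi$. Outside this disc, the radial derivative from $y_i$ satisfies $-\partial_rm_i\ge c\,m^\flat_i/\Eps$. We conclude by integrating along rays from $y_i$.
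\end{proof}

The short-range part of the mollified current is the $C^1$ vector field $\cN$ defined by
\[
\cN(x)\cdot e=\cB^{<\Eps}_{\chi_\Eps(x-\cdot)e}(\nu,\nu),\quad e\in\R^2,\qquad\text{so that}\qquad \dv\cN(x)=\cB^{<\Eps}_{(\nabla\chi_\Eps)(x-\cdot)}(\nu,\nu).
\]

\begin{lem}[Near field]\label{lem:near}
Let $x\in Q\in\cA_k$. Then

\noindent(a) $|\cN(x)|\les\Eps\,(1+m^\flat(x))(1+a_Q)$;

\noindent(b) $\dv\cN(x)\le C(1+m^\flat(x))(1+a_Q)$;

\noindent(c) if $Q$ is light, then $\displaystyle|Q|\,|\dv\cN(x)|\les\sum_{l\ge k}4^{k-l}\sum_{Q'\in\cD_l,\ Q'\subset7Q}|Q'|\,\bar a_{Q'}^2$.
\end{lem}

\begin{proof}
Only pairs $y,z\in B(x,2\Eps)\subset5Q$ contribute. For $|Y|,|Z|\le2$, convexity of $s\mapsto s_+^3$ gives $|\chi(Y)-\chi(Z)|\les|Y-Z|(\chi^\flat(Y)+\chi^\flat(Z))$. Together with \eqref{mass} this proves (a).

Part (b) uses the repulsive sign. Since $\chi^\flat$ is radially nonincreasing,
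\begin{align*}
2\big(\chi^\flat(Y)Y-\chi^\flat(Z)Z\big)\cdot(Y-Z)
&=(\chi^\flat(Y)+\chi^\flat(Z))|Y-Z|^2+(\chi^\flat(Y)-\chi^\flat(Z))(|Y|^2-|Z|^2)\\
&\le(\chi^\flat(Y)+\chi^\flat(Z))|Y-Z|^2 .
\end{align*}
Take $Y=(x-y)/\Eps$ and $Z=(x-z)/\Eps$. The kernel of $\dv\cN(x)$ is then at most $C\Eps^{-4}(\chi^\flat(Y)+\chi^\flat(Z))$. So the part coming from $\mu^N\otimes\mu^N$ is at most $Cm^\flat(x)(1+a_Q)$. The kernel is also $O(\Eps^{-4})$, so the parts containing $\rho$ are $O(1+a_Q)$.

For (c), let $\xi=(\nabla\chi_\Eps)(x-\cdot)$, so that $\Lip(\xi)\les\Eps^{-4}$. The kernel $K_r=K^{<r}-K^{<r/2}$ is supported in $\{r/4\le|y|\le r\}$. We write $\dv\cN(x)$ as the sum, over dyadic squares $Q'\subset7Q$ of side $r\le\Eps$, of
\[
I(Q')=\frac12\iint\eta_{Q'}(y)\,(\xi(y)-\xi(z))\cdot K_r(y-z)\dd\nu(y)\dd\nu(z).
\]
This kernel is supported in $4Q'\times4Q'$, and its mixed derivative $\nabla_y\nabla_z$ is $O(\Eps^{-4}r^{-2})$. Using the definition of $a_{Q'}$ in each variable, we get $|I(Q')|\les\Eps^{-4}r^4a_{Q'}^2$. This is the required bound for light $Q'$.

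Each heavy $Q'$ lies in a largest heavy dyadic square $Q''$ of side $r''\le\Eps$. We claim that $|\nu|(4Q''\cap5Q)\les(r'')^2$. If $r''<\Eps$, this follows from \eqref{mass} for the parent of $Q''$, which is light. If $r''=\Eps$, it follows from \eqref{mass} for $Q$. The absolute values of the kernels of all the $I(Q')$ add up to $O(\Eps^{-4})$. Hence the heavy squares inside $Q''$ contribute at most $C\Eps^{-4}(r'')^4$ in total. Since $\bar a_{Q''}=1$, this proves (c).
\end{proof}

The long-range part of the error field is $W=\vartheta_\Eps*w$. For $Q\in\cA_k$ let $M_Q=\inf_Q\cM$ and
\[
L_Q=\frac{M_Q}{d_Q}+\sum_{Q'\in\cD_k,\ \dist(Q,Q')\le d_Q/2}\frac{\Eps^2\,a_{Q'}}{(\Eps+\dist(Q,Q'))^2}.
\]
In particular $a_Q+M_Q\les L_Q$.

\begin{lem}[Far field]\label{lem:far}
Let $\Eps\ge N^{-1/4}$. Then $\|W\|_{L^2(D)}^2\les\cE$, and $|W|+|\nabla W|\les L_Q$ on $3Q$ for $Q\in\cA_k$. Moreover,
\begin{equation}\label{Lsums}
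\Eps\sum_{Q\in\cA_k}|Q|L_Q\les k\Eps+\cE,\qquad
\sum_{Q\in\cA_k}|Q|\,d_Q\,\bar a_QL_Q\les kH^1_k+(H_k^0\cE)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We have $|W|\les\cM$ everywhere and $|W|\les M_Q$ on $3Q$. With $R=d_Q/4$, write
\[
W=\vartheta_R*w+(K^{<R}-K^{<\Eps})*\nu .
\]
On $3Q$ the gradient of the first term is $O(M_Q/d_Q)$. The kernel of the second is supported in $\{\Eps/2\le|y|\le R\}$, with $i$-th derivatives $O(|y|^{-1-i})$. Inserting the partition $(\eta_{Q'})$ at scale $\Eps$ bounds its gradient by the sum in $L_Q$.

In that sum $d_{Q'}$ is comparable to $d_Q$, and the coefficients have row and column sums $O(k)$. The first bound in \eqref{Lsums} follows from $\sum|Q|a_Q\les1$, the inequality $\Eps M_Q/d_Q\le M_Q^2+\Eps^2/d_Q^2$, and $\sum|Q|\Eps^2/d_Q^2\les\Eps$. The second follows from $\bar a_Qa_{Q'}\le\bar a_Qa_Q+\bar a_{Q'}a_{Q'}$ and the Cauchy--Schwarz inequality. In both we use $\sum|Q|M_Q^2\les\cE$, from Lemma \ref{lem:energy}(c).
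\end{proof}

\section{Well-posedness of the bulk--surface system}\label{sec:wp}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Uniqueness follows from Theorem \ref{thm:chaos}, whose proof does not use this section. We prove existence.

Let $X^i=H^i(D)\times H^{i-1/2}(\Gamma)$ for integers $i\geq1$. We use the standard mapping properties of potentials on smooth domains \cite{McLean}. The map $\rho\mapsto K*(\rho\mathbf 1_D)$ is bounded from $H^i(D)$ to $H^{i+1}(D)$, and $\sigma\mapsto K*(\sigma\dd s)$ is bounded from $H^{i-1/2}(\Gamma)$ to $H^i(D)$. In arclength coordinates on a component of $\Gamma$, the kernel $g$ differs from the corresponding kernel on a circle by a smooth function. With $\Lambda=|\partial_\tau|$, it follows that
\[
\dv u=\rho+\dv b,\qquad \partial_\tau(u\cdot\tau)=\tfrac12\Lambda\sigma+\ell,
\]
where $(\rho,\sigma)\mapsto\ell$ is a bounded affine map from $X^i$ to $H^{i-1/2}(\Gamma)$.

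Take a nonnegative pair $(\rho,\sigma)\in L^\infty(0,T;X^6)\cap C([0,T];X^5)$ with the given initial value, with norm at most $R$ in the first space, and with $u\cdot n\ge\frac12\min_\Gamma u(0)\cdot n$. Define $(\tilde\rho,\tilde\sigma)$, with the same initial value, by the linear equations
\[
\partial_t\tilde\rho+u\cdot\nabla\tilde\rho+(\rho+\dv b)\tilde\rho=0,\qquad
\partial_t\tilde\sigma+(u\cdot\tau)\partial_\tau\tilde\sigma+\tfrac12\sigma\Lambda\tilde\sigma+\ell\tilde\sigma=\rho\,u\cdot n .
\]
The first is solved along backward characteristics, which stay in $\overline D$, and $\tilde\rho\ge0$. The usual $H^i$ energy estimates hold for $i\le6$, because the boundary terms $-\frac12\int_\Gamma u\cdot n\,|\nabla^i\tilde\rho|^2$ are nonpositive.

For the second, let $J=(1-\partial_\tau^2)^{1/2}$, $\frac12\le s\le\frac{11}2$ and $q=J^s\tilde\sigma$. The commutator estimate
\[
\|[J^s,a]\varphi\|_{L^2}\le C\|a\|_{H^{11/2}}\|\varphi\|_{H^{s-1}}
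\]
(see \cite{KP}) reduces the $H^s$ estimate to a lower bound on $\int\sigma q\Lambda q$. As in \cite{CC}, the pointwise inequality $2q\Lambda q\ge\Lambda(q^2)$ of \cite{Cordoba} and $\sigma\ge0$ give
\[
\int_\Gamma\sigma q\Lambda q\ge\frac12\int_\Gamma q^2\Lambda\sigma\ge-C_R\|q\|_{L^2}^2 .
\]
These estimates are unaffected by adding a viscosity term. Letting the viscosity vanish gives a solution, which is nonnegative by the maximum principle.

We obtain $\|(\tilde\rho,\tilde\sigma)(t)\|_{X^6}\le e^{C_Rt}(\|(\rho_0,\sigma_0)\|_{X^6}+C_Rt)$ and $\|\partial_t(\tilde\rho,\tilde\sigma)\|_{X^5}\le C_R$. For $R$ large and then $T$ small, the map therefore preserves the class above. The difference of two images solves the same linear equations, with sources bounded in $X^1$ by $C_R$ times the $X^1$-distance of the arguments. So for small $T$ the map is a contraction in $C([0,T];X^1)$. Its fixed point solves \eqref{PDE}, and hence conserves mass. Differentiating the equations shows that it belongs to $C^i([0,T];X^{5-i})$ for $i\le2$. Sobolev embedding gives the regularity in Definition \ref{def:sol}.
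\end{proof}

\section{Propagation of chaos}\label{sec:chaos}
We fix a classical solution and a solution of \eqref{particle}. All functionals below are absolutely continuous in time, and the differential relations hold for almost every $t$.

\subsection{A corrected modulated energy}
By \eqref{outward} there is $U\in C^2([0,T]\times\overline D)$, comparable to $\dist(x,\Gamma)$, with $\nabla U=-(u\cdot n)n$ on $\Gamma$. Near $\Gamma$ one takes the distance times the value of $u\cdot n$ at the nearest boundary point. Put
\[
\zeta=-\nabla U,\qquad \xi=u-\zeta,\qquad V=\partial_tU-\zeta\cdot\xi .
\]
On $\Gamma$ the field $\zeta$ is normal and $\xi$ is tangent. Thus $\mu$ moves with velocity $\xi+\zeta\mathbf 1_D$. The function $V$ is Lipschitz, and
\begin{equation}\label{Uprop}
|V|\les U,\qquad |\zeta|^2+U\ge c .
\end{equation}

\begin{lem}\label{lem:identity}
For every Lipschitz field $\varphi$ with compact support in $D$,
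\begin{equation}\label{force}
\int\varphi\cdot(v^N-u)\dd\mu^N=\cB_\varphi(\nu,\nu)+\int_D\rho\,\varphi\cdot w .
\end{equation}
Moreover,
\begin{equation}\label{corrected}
\frac{{\rm d}}{{\rm d}t}\Big(\cE+\int U\dd\nu\Big)=-\int|v^N-\xi|^2\dd\mu^N+\int_D\rho\,(|\zeta|^2+\zeta\cdot w)+\int V\dd\nu-\cB_\xi(\nu,\nu).
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi$ be Lipschitz and tangent on $\Gamma$. The reaction of the wall is orthogonal to $\varphi$, so $\int\varphi\cdot(v^N-b)\dd\mu^N=\cB_\varphi(\mu^N,\mu^N)$. The tangential field of a single layer has no jump and equals its principal value, so $\int\varphi\cdot(u-b)\dd\mu=\cB_\varphi(\mu,\mu)$. Subtracting gives
\begin{equation}\label{force2}
\int\varphi\cdot(v^N-u)\dd\mu^N=\cB_\varphi(\nu,\nu)+2\cB_\varphi(\mu,\nu)-\int\varphi\cdot(u-b)\dd\nu .
\end{equation}
For compactly supported $\varphi$ this is \eqref{force}.

Let $h=g*\mu$, so that $\nabla h=b-u$ in $D$. For $x\in D$, equation \eqref{PDE} gives
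\[
\partial_th(x)=\int K(x-y)\cdot(\xi(y)-\xi(x))\dd\mu(y)+\xi\cdot(u-b)(x)+\int_DK(x-y)\cdot\zeta(y)\rho(y)\dd y .
\]
The right side is continuous on $[0,T]\times\overline D$. So $h$ is $C^1$ there, and the formula also holds on $\Gamma$. Integrating it against $\nu$ and using \eqref{force2} with $\varphi=\xi$, we find
\[
-\int\partial_th\dd\nu=\int\xi\cdot(v^N-u)\dd\mu^N-\cB_\xi(\nu,\nu)+\int_D\rho\,\zeta\cdot w .
\]
Expanding \eqref{modulated} and using \eqref{energy} gives $\cE'=\int(u-v^N)\cdot v^N\dd\mu^N-\int\partial_th\dd\nu$. Therefore
\[
\cE'=-\int(v^N-u)\cdot(v^N-\xi)\dd\mu^N-\cB_\xi(\nu,\nu)+\int_D\rho\,\zeta\cdot w .
\]
On the other hand,
\[
\frac{{\rm d}}{{\rm d}t}\int U\dd\nu=\int V\dd\nu-\int\zeta\cdot(v^N-\xi)\dd\mu^N+\int_D\rho|\zeta|^2 .
\]
The sum of the last two identities is \eqref{corrected}.
\end{proof}

\subsection{The bulk penalty}
Let $\Phi(s)=s^2/2$ for $s\le1$ and $\Phi(s)=s-\frac12$ for $s\ge1$. At scale $\Eps=2^{-k}$ we write
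\[
\theta=\Phi'(f)=\min\{f,1\},\qquad \beta=f-\Phi(f),\qquad p=1-\theta\ge0 .
\]
Then $\nabla\beta=p\nabla f$ and $pf-\beta=-\theta^2/2$. On the squares of $\cD_k$ we have $f\ge-\|\rho\|_\infty$. Hence $\theta,\beta,p$ are bounded there, and
\[
|\beta|\les|\theta|\les\bar a_Q,\qquad \tfrac12\theta^2\le\Phi(f)\les|f| .
\]
Fix a smooth convex function $\lambda$ with $\lambda=0$ on $[0,A]$ and $\lambda'=1$ on $[2A,\infty)$. Set $\omega=\Eps\lambda(U/\Eps)$ and $\kappa=\lambda'(U/\Eps)$, extended by zero outside $D$. We choose the constant $A$ so large that $\{\kappa\ne0\}$ is covered by the squares of $\cA_k$. Then
\[
\nabla\omega=-\kappa\zeta,\qquad \partial_t\omega=\kappa\,\partial_tU,\qquad 0\le U-\omega\le2A\Eps,\qquad |D\cap\{\kappa<1\}|\les\Eps .
\]
Define
\[
G_k=\int\omega\,\Phi(f),\qquad P_k=\int_{\{\kappa=1\}}\theta^2,\qquad \mathcal F_k=\cE+\int U\dd\nu-\int\omega\beta .
\]
The quantities $G_k,P_k,H_k^0,H_k^1$ are bounded uniformly in $k$. Since $|U-\chi_\Eps*\omega|\les\Eps$ on $\overline D$,
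\begin{equation}\label{FG}
\mathcal F_k=\cE+G_k+O(\Eps).
\end{equation}
We first show that the local quantities at one scale are controlled by the penalties at finer scales.

\begin{lem}\label{lem:scales}
$\displaystyle H_k^0\les\sum_{l>k}2^{k-l}P_l$ and $\displaystyle H^1_k\les\sum_{l>k}2^{k-l}G_l$.
\end{lem}

\begin{proof}
Let $Q\in\cD_k$ and $l=k+q$, where $q$ is a large integer. Constants $C$ in this proof do not depend on $q$. We write $r=2^{-l}$ and add the index $l$ to objects at that scale. For large $q$ we have $\kappa_l=1$ and $\omega_l\ge c\,d_Q$ on $11Q$, and all dyadic squares of side $r$ in $11Q$ belong to $\cD_l$.

Let $\varphi$ be admissible in the definition of $a_Q$. Then $\varphi-\chi_r*\varphi$ is $O(r/\Eps)$ and has Lipschitz constant $O(1/\Eps)$. Decomposing it with the partition of unity at scale $r$, we get
\begin{equation}\label{twoscale}
|Q|a_Q\le C\int_{9Q}|f_l|+C2^{-q}\sum_{Q'\in\cD_l,\ Q'\subset10Q}|Q'|a_{Q'} .
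\end{equation}
We claim that
\begin{equation}\label{recursion}
|Q|\bar a_Q^2\le C4^q\int_{11Q}\theta_l^2+C4^{-q}\sum_{Q'\in\cD_l,\ Q'\subset10Q}|Q'|\bar a_{Q'}^2 .
\end{equation}
Let $M$ be a large constant. Suppose that $a_{Q'}>M$ for one of these squares. By \eqref{mass}, some disc of radius $r/4$ centred in $9Q'$ has $\mu^N$-mass at least $cMr^2$. If $M$ is large enough, then $\theta_l=1$ on that disc, and \eqref{recursion} holds. Otherwise $a_{Q'}\le M$ for all these squares. Then $a_{Q'}\le M\bar a_{Q'}$, and $|f_l|\le C|\theta_l|$ on $9Q$ by \eqref{fbounds}. In this case \eqref{recursion} follows by squaring \eqref{twoscale}.

Let $H_k^*=\sum_{Q\in\cD_k}|Q|d_Q\bar a_Q^2$. Sum \eqref{recursion} over $Q$, with weight $1$ and with weight $d_Q$, and fix $q$ large. This gives
\[
H_k^0\le C_qP_{k+q}+2^{-q}H^0_{k+q},\qquad H_k^*\le C_qG_{k+q}+2^{-q}H^*_{k+q}.
\]
Both sequences are bounded, so iteration yields the asserted bounds for $H_k^0$ and for $H^*_k$ in place of $H^1_k$. Finally, $\mu^N(9Q)\le\int_{11Q}m_l$, so \eqref{mass} gives $|Q|a_Q\les|Q|+\int_{11Q}\Phi(f_l)$. Using this on the heavy squares, we obtain $H_k^1\les H_k^*+G_{k+q}$.
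\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:main}
If $\Eps=2^{-k}\ge N^{-1/4}$, then
\[
\mathcal F_k'+cP_k\le C\mathcal R_k,\qquad
\mathcal R_k:=\cE+G_k+(H_k^0\cE)^{1/2}+k\sum_{l\ge k}4^{k-l}H_l^1+k\Eps .
\]
\end{proposition}

\begin{proof}
Let $m_0=\|\rho\|_\infty+2$ and $z=\min\{1,m_0/m\}$, with $z=1$ where $m=0$. Pointwise statements below refer to a square $Q\in\cA_k$. There $m=\rho+f+O(\Eps)$, and $p=0$ on $\{m>m_0\}$. Also $(z+p)(1+m)\les1$. Lemma \ref{lem:edge} and \eqref{fbounds} give
\begin{equation}\label{cell}
\int_Qz\,(1+m^\flat)\les k|Q|,\qquad \int_Qp\,(1+m^\flat)\les|Q|,\qquad \Eps\int_Q|\nabla p|\les\bar a_Q|Q| .
\end{equation}

\emph{Step 1: the mollified current.} Let $j=\chi_\Eps*((v^N-u)\mu^N)$. Applying \eqref{force} to $\chi_\Eps(x-\cdot)e$ and splitting $K$ at scale $\Eps$, we get
\[
j=\chi_\Eps*(\rho w)+\chi_\Eps*(W\nu)+\cN=mW+R_1+\cN,
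\]
where
\[
R_1=\chi_\Eps*\big(\rho\,(K^{<\Eps}*\nu)\big)+\big[\chi_\Eps*(W\mu^N)-mW\big].
\]
The first term of $R_1$ is $\nu$ tested against a function supported in $5Q$ with Lipschitz constant $O(\Eps^{-2})$. It is therefore $O(\Eps a_Q)$. The second is $O(\Eps mL_Q)$ by Lemma \ref{lem:far}. In the same way $\chi_\Eps*(u\nu)-uf=O(\Eps a_Q)$. Since $\partial_tf+\dv(\chi_\Eps*(u\nu)+j)=0$, we conclude that
\begin{equation}\label{feq}
\partial_tf+\dv\big((u+W)f+\rho W+R_2+\cN\big)=0,\qquad |R_1|+|R_2|\les\Eps(1+m)L_Q .
\end{equation}

\emph{Step 2: the dissipation.} Let $Z=\chi_\Eps*(\kappa z\zeta)$. We use
\[
-|v^N-\xi|^2\le|Z|^2-2Z\cdot(v^N-u+\zeta),\qquad |Z|^2\le\chi_\Eps*(\kappa^2z^2|\zeta|^2).
\]
Since $\chi_\Eps*(\zeta\mu^N)=m\zeta+O(\Eps m)$, integration against $\mu^N$ gives
\[
-\int|v^N-\xi|^2\dd\mu^N\le\int(\kappa^2z^2-2\kappa z)\,m|\zeta|^2-2\int\kappa z\,\zeta\cdot j+C\Eps .
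\]
By \eqref{feq} and \eqref{Lsums}, $\int\kappa z|R_1|\les k\Eps+\cE$. By Lemma \ref{lem:near}(a) and \eqref{cell},
\[
\int\kappa z|\cN|\les k\Eps\sum_{Q\in\cA_k}|Q|(1+a_Q)\les k\Eps .
\]
So we may replace $j$ by $mW$. We insert this in \eqref{corrected}, and use Lemma \ref{lem:energy}(b) and $\|w-W\|_{L^1}\les\Eps$. The result is
\begin{equation}\label{step2}
\frac{{\rm d}}{{\rm d}t}\Big(\cE+\int U\dd\nu\Big)\le\int_D\big[(\kappa^2z^2-2\kappa z)m+\rho\big]|\zeta|^2+\int_D(\rho-2\kappa zm)\,\zeta\cdot W+\int V\dd\nu+C\mathcal R_k .
\end{equation}

\emph{Step 3: the penalty.} By \eqref{feq},
\[
-\frac{{\rm d}}{{\rm d}t}\int\omega\beta=-\int\kappa\beta\,\partial_tU+\int\omega p\,\dv\big((u+W)f+\rho W+R_2+\cN\big).
\]
Integration by parts gives
\begin{align*}
\int\omega p\dv((u+W)f)&=\int\kappa\beta\,\zeta\cdot(u+W)-\frac12\int\omega\theta^2\dv(u+W),\\
\int\omega p\dv(\rho W)&=\int\kappa\rho\,\zeta\cdot W-\int\omega\theta\dv(\rho W),\\
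\int\omega p\dv R_2&=\int\kappa p\,\zeta\cdot R_2-\int\omega\nabla p\cdot R_2 .
\end{align*}
In each line the last integral is $O(\sum_{\cA_k}|Q|d_Q\bar a_QL_Q)$. This follows from $\omega\les d_Q$, $|\theta|\les\bar a_Q\le L_Q$, Lemma \ref{lem:far}, \eqref{feq} and \eqref{cell}. Also $\int\kappa p|R_2|\les\Eps\sum_{\cA_k}|Q|L_Q$. By \eqref{Lsums}, these four terms are $O(\mathcal R_k)$.

It remains to bound $\int\omega p\dv\cN$ from above. On a heavy square we use $p\ge0$, Lemma \ref{lem:near}(b) and \eqref{cell} to get $\int_Q\omega p\dv\cN\le C|Q|d_Qa_Q$. These squares contribute at most $CH_k^1$. By Lemma \ref{lem:near}(c), the light squares contribute at most $C\sum_{l\ge k}4^{k-l}H_l^1$. Since $\zeta\cdot u-\partial_tU=|\zeta|^2-V$, we have shown that
\begin{equation}\label{step3}
-\frac{{\rm d}}{{\rm d}t}\int\omega\beta\le\int\kappa\beta|\zeta|^2+\int\kappa(\rho+\beta)\,\zeta\cdot W-\int\kappa V\beta+C\mathcal R_k .
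\end{equation}

\emph{Step 4: cancellation.} We add \eqref{step2} and \eqref{step3}. By \eqref{Uprop}, $|V-\chi_\Eps*(\kappa V)|\les\Eps$ on $\overline D$. Hence
\[
\int V\dd\nu-\int\kappa V\beta=\int\kappa V\Phi(f)+O(\Eps)\le C(G_k+\Eps).
\]
The coefficients of $|\zeta|^2$ and $\zeta\cdot W$ are bounded. So the layer $D\cap\{\kappa<1\}$ contributes at most $C(\Eps+\cE)$. On $\{\kappa=1\}$ we replace $\rho$ by $m-f=\chi_\Eps*\rho$, again at a cost $C(\Eps+\cE)$. This leaves
\[
\mathcal F_k'\le\int_{\{\kappa=1\}}\big(A_1|\zeta|^2+A_2\,\zeta\cdot W\big)+C\mathcal R_k,
\]
where
\[
A_1=(z^2-2z)m+(m-f)+\beta,\qquad A_2=2(m-f)-2zm+\beta .
\]
If $m\le m_0$, then $z=1$ and $f$ is bounded, so $A_1=-\Phi(f)$ and $A_2=\beta-2f=O(|\theta|)$. If $m>m_0$, then $\theta=1$, $\beta=\frac12$ and $zm=m_0$. In that case $A_1\le-m_0+\|\rho\|_\infty+\frac12<-\frac12$ and $A_2$ is bounded. In both cases $A_1\le-\theta^2/2$ and $|A_2|\les|\theta|$, so
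\[
A_1|\zeta|^2+A_2\,\zeta\cdot W\le-\tfrac14\theta^2|\zeta|^2+C|W|^2 .
\]
Finally, $\|W\|^2_{L^2(D)}\les\cE$, and \eqref{Uprop} gives $\int_{\{\kappa=1\}}\theta^2|\zeta|^2\ge cP_k-C(G_k+\Eps)$. This proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:stab} and \ref{thm:chaos}}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $g*\mu$ is bounded on $\overline D$, \eqref{energy} gives $\cE\les1$ on $[0,T]$. We show that there is $t_0>0$, independent of $N$ and of the particles, such that
\begin{equation}\label{short}
\cE(t)\les\cE(s)^{1/20}\qquad\text{for }0\le s\le t\le\min\{s+t_0,T\}.
\end{equation}
We may assume that $\cE(s)\le2^{-5}$. Choose $k_0\ge1$ with $2^{-k_0-1}<\cE(s)^{1/5}\le2^{-k_0}$. Then $2^{-2k_0}\ge\cE(s)^{2/5}\ge N^{-1/5}$, so Proposition \ref{prop:main} applies for $k_0\le k\le2k_0$.

Let $\pi_k=2^{(k_0-k)/2}$, and let $\sum'$ denote the sum over this range of $k$. Put
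\[
Y={\sum}'\pi_k\mathcal F_k+C_12^{-k_0/2}.
\]
By \eqref{FG}, if $C_1$ is large then $Y$ is comparable to $\cE+\sum'\pi_kG_k+2^{-k_0/2}$. For any bounded sequence $y_l\ge0$, summing geometric series gives
\[
{\sum}'\pi_k\sum_{l>k}2^{k-l}y_l\les{\sum}'\pi_ky_k+2^{-k_0/2}\sup_ly_l .
\]
Lemma \ref{lem:scales} therefore yields
\[
{\sum}'\pi_kH_k^0\les{\sum}'\pi_kP_k+2^{-k_0/2},\qquad {\sum}'\pi_k\sum_{l\ge k}4^{k-l}H_l^1\les Y .
\]
Summing Proposition \ref{prop:main} with the weights $\pi_k$, we obtain
\[
Y'+c\,{\sum}'\pi_kP_k\le Ck_0Y+C\cE^{1/2}\Big({\sum}'\pi_kP_k+2^{-k_0/2}\Big)^{1/2}.
\]
By Young's inequality, $Y'\le Ck_0Y$.

It remains to estimate $Y(s)$. Since $f_k=\dv(\chi_\Eps*w)$, Lemma \ref{lem:energy}(a) gives
\[
G_k\les\|f_k\|_{L^2}^2\les\Eps^{-2}\cE+\Eps^{-4}N^{-2}\les2^{4k_0}\cE\qquad(k_0\le k\le2k_0).
\]
Hence $Y(s)\les\cE(s)^{1/10}$, and Gronwall's inequality gives
\[
\cE(t)\les Y(s)\,e^{Ck_0(t-s)}\les\cE(s)^{\frac1{10}-C(t-s)}.
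\]
This proves \eqref{short}. Iterating it gives the bound on $\cE$ with $\alpha=20^{-\lceil T/t_0\rceil}$. The bound on $W_1$ follows from Lemma \ref{lem:energy}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
The initial points are almost surely distinct. By independence,
\[
\mathbb E\,\cE(0)=C_0N^{-1/2}-\frac1{2N}\iint g(x-y)\dd\mu_0(x)\dd\mu_0(y)\les N^{-1/2}.
\]
We have $\sup_tW_1(\mu_t^N,\mu_t)\les\cE(0)^{\alpha/2}$. This is Theorem \ref{thm:stab} when $\cE(0)\le1$, and it holds otherwise because $D$ is bounded. Jensen's inequality completes the proof.
\end{proof}

\end{document}
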